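\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qe}{\overline{\Q}_\ell}
\newcommand{\mc}{\mathcal}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\tT}{\tilde{\mathcal T}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
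\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Endoscopy via Soergel bimodules]{Endoscopy for disconnected reductive groups over finite fields via Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20C33, 20G40}

\begin{abstract}
Let $G$ be the group of rational points of a smooth group scheme over a finite field, with reductive neutral component. By a theorem of Solleveld, every geometric or rational series of $G$-representations is canonically equivalent to a category of essentially unipotent representations of disconnected endoscopic groups.

We give a short proof, in which both sides are identified with the modules over one linear category made from Soergel bimodules. It needs no cells, categorical centres or $\infty$-categories, and it treats connected and disconnected groups together.
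\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mc G$ be a smooth $\F_q$-group scheme whose neutral component $\mc G^\circ$ is reductive. We study the representations of $G = \mc G(\F_q)$ over $\Qe$, where $\ell \nmid q$.

For connected $\mc G$, Deligne and Lusztig \cite{DeLu} attached a semisimple parameter to every irreducible $G$-representation. Lusztig's Jordan decomposition \cite{Lus1,Lus2} matches the irreducible representations with a given parameter with unipotent representations of a smaller group. Lusztig and Yun \cite{LuYu} lifted this to equivalences of categories, which depend on a Whittaker datum. Solleveld \cite{Sol} removed that dependence by using essentially unipotent representations, and he allowed $\mc G$ to be disconnected.

The purpose of this paper is a simpler proof of his main results, Theorems C and D of \cite{Sol}. We state them with the notations of Section \ref{sec:1}. The semisimple parameter is a rank one character sheaf $\mc L$ on a maximal torus, whose orbit under the Weyl group of $\mc G^\circ$ is stable under Frobenius. It determines an endoscopic group $\mc H$ and a group $\Omega$ acting on a finite set $\fB$. Every $\beta \in \fB$ gives a rational series, a finite reductive group $H^\beta$ and an extension $H^\Omega_{\mc L}(\beta,\beta)$ of the stabilizer $\Omega_\beta$ by $H^\beta$.

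\begin{thmintro}\label{thm:A} \textup{(see Theorem \ref{thm:geom})} \\
For the geometric series of $\mc L$ there are canonical equivalences
\[
\Rep_{W \mc L}(G) \cong \big( \bigoplus\nolimits_{\beta \in \fB} \Rep_{\mc L}(H^\beta) \big)^\Omega \cong
\bigoplus\nolimits_{\beta \in \fB / \Omega} \Rep_{\mc L} \big( H^\Omega_{\mc L}(\beta,\beta) \big) .
\]
\end{thmintro}

\begin{thmintro}\label{thm:B} \textup{(see Theorem \ref{thm:rat})} \\
On the rational series of $\beta \in \fB$, these restrict to canonical equivalences
\[
\Rep_{s_\beta}(G) \cong \Rep_{\mc L}(H^\beta)^{\Omega_\beta} \cong \Rep_{\mc L} \big( H^\Omega_{\mc L}(\beta,\beta) \big) .
\]
\end{thmintro}

The word canonical has the following meaning. We fix some scalars \eqref{eq:const}, the same for all groups. After that the equivalence depends only on the data that define its two sides, and formula \eqref{eq:J} characterizes it up to a unique isomorphism. Example \ref{ex:SL2} shows that some such scalars are unavoidable, and Remark \ref{rem:const} relates ours to the standing conventions of \cite{LuYu,Sol}. We do not compare our functor with the one in \cite{Sol}.\\

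The proof in \cite{Sol} rests on Lusztig's description \cite{Lus3} of the representations in a two-sided cell as a twisted centre for truncated convolution. It follows equivariant structures through a chain of five categories. It reaches rational series by regular embeddings, and disconnected groups by a further layer of equivariant objects. We replace all this by three steps.

\begin{enumerate}
\item A series is the category of modules over the horizontal trace of an additive Hecke category (Section \ref{sec:2}). This follows from base change and weights. The proof is the same for $\mc G$ and for the disconnected endoscopic group.
\item The two Hecke categories agree, except that their associativity constraints differ by an explicit sign (Section \ref{sec:3}). The compatibilities with $\Omega$ and with Frobenius come from a uniqueness statement for functors on Soergel bimodules.
\item The sign disappears in the trace, essentially because projective representations of cyclic groups can be linearized (Appendix \ref{sec:A}).
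\end{enumerate}

From \cite{Sol} we take only definitions. From \cite{LuYu} we take only the structure of the Hecke category of a connected group, stated in Theorem \ref{thm:LY}; no representations of finite groups occur in it. The other inputs are the theory of weights, Soergel's classification of indecomposable bimodules and the basic results of \cite{DeLu}.\\

Several of the ideas are due to others. That representations of a finite reductive group form the categorical trace of Frobenius on a Hecke category was proved, for stable $\infty$-categories, by Eteve \cite{Ete1}, Zhu \cite{Zhu} and Gaitsgory--Rozenblyum--Varshavsky \cite{GRV}. The work closest to ours is \cite{Ete2}. There Eteve takes the trace of an endoscopic equivalence of free monodromic Hecke categories, and obtains a Jordan decomposition for pinned connected groups, also with modular coefficients. For unipotent representations, Reeves \cite{Ree} combines such traces with weights, and \cite{Ete3} studies them through Soergel bimodules. Our Theorem \ref{thm:trace} is an underived form of the trace theorem, which we prove directly, with weight decompositions as in \cite{Bon}. For horizontal traces of Soergel bimodules see also \cite{GHW}.

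The sign in step (2) is Yun's degree three cocycle \cite{Yun}, which is known to arise from the convolution of minimal sheaves. Step (3) is related to Kaletha's normalization of geometric intertwining operators \cite[\S 2]{Kal}. A different approach, which gives bijections of characters in characteristic at least five by means of Clifford theory, is taken in \cite{ArMi,Mis}.

\section{Series, endoscopic groups and Hecke categories}
\label{sec:1}

Throughout the paper we fix
\begin{equation}\label{eq:const}
q^{1/2} \in \Qe, \qquad \Qe(1) \cong \Qe, \qquad \zeta_d \in \Qe \text{ with } \zeta_d^{2d} = -1 \quad (d \geq 1),
\end{equation}
where every $\zeta_d$ has order a power of 2. The notation $\Rep$ refers to finite dimensional representations.

We work over $\overline{\F}_q$ and replace all schemes by their perfections. This does not affect \'etale sheaves, and it turns the Frobenius map $\epsilon$ of $\mc G$ into an automorphism. The words smooth and proper refer to the evident models. Components of $\mc G$ that are not $\epsilon$-stable have no rational points, so we discard them. The group $\pi_0(\mc G)$ may be infinite. We put
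\[
\hat{\mc G} = \mc G \rtimes \langle \epsilon \rangle, \qquad \deg : \hat{\mc G} \to \Z, \quad \deg (g \epsilon^i) = i .
\]

Let $\mc B = \mc T \mc U$ be an $\epsilon$-stable Borel subgroup of $\mc G^\circ$, with $\epsilon$-stable maximal torus $\mc T$ and roots $\Phi \supset \Phi^+$. Let $W^\circ \subset W \subset \hat W$ be the normalizers of $\mc T$ in $\mc G^\circ, \mc G, \hat{\mc G}$, taken modulo $\mc T$. We fix a rank one character sheaf $\mc L$ on $\mc T$ such that $W^\circ \mc L$ is $\epsilon$-stable.

\subsection{The endoscopic group} \

Let $\Phi_{\mc L}$ be the set of roots $\alpha$ for which $(\alpha^\vee)^* \mc L$ is trivial. Let $W_{\mc L}^\circ$ be its Weyl group and $\Phi_{\mc L}^+ = \Phi_{\mc L} \cap \Phi^+$. The stabilizer of $\mc L$ in $\hat W$ is
\[
\hat W_{\mc L} = W_{\mc L}^\circ \rtimes \hat\Omega, \qquad \hat\Omega = \mathrm{Stab}_{\hat W}(\mc L, \Phi_{\mc L}^+) .
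\]
We write $\Omega = \hat\Omega \cap W$ and $\Omega^\circ = \hat\Omega \cap W^\circ$, and we let $\hat N \subset \hat{\mc G}$ be the preimage of $\hat\Omega$. The set $\fB = \hat\Omega \cap W^\circ \epsilon$ is finite and nonempty, and $\Omega$ acts on it by conjugation. In \cite{Sol} these are $\mathfrak B_{\mc L}^\circ$ and the action $\Ad_\epsilon$ of $\Omega_{\mc L}$; our $\beta$ is written $w^\beta \epsilon$ there.

The endoscopic group $\mc H$ is the connected reductive group with maximal torus $\mc T$ and roots $\Phi_{\mc L} \supset \Phi_{\mc L}^+$. It carries a relative pinning \cite[\S 10.2]{LuYu}, which identifies its simple root subgroups with the corresponding root subgroups of $\mc G^\circ$. Every $m \in \hat N$ acts on $\mc H$ by the unique automorphism that equals $\Ad(m)$ on $\mc T$ and on these subgroups. This gives a group
\[
\hat{\mc H} = \mc H \overset{\mc T}{\times} \hat N \quad \text{with} \quad \pi_0 (\hat{\mc H}) = \hat\Omega .
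\]
Let $\mc H^\Omega$ be its part of degree zero. A lift $\dot\beta \in \hat N$ of $\beta \in \fB$ acts on $\mc H$ as a Frobenius map. Its centralizers in $\mc H$ and in $\mc H^\Omega$ are the groups $H^\beta$ and $H^\Omega_{\mc L}(\beta,\beta)$ of the introduction. We consider
\[
\mc F_G = \mc G^\circ \epsilon \subset \hat{\mc G} \qquad \text{and} \qquad
\mc F_H = \bigcup\nolimits_{\beta \in \fB} \mc H \dot\beta \subset \hat{\mc H} ,
\]
and the groupoids $\mc F_G / \mc G$ and $\mc F_H / \mc H^\Omega$ for the conjugation actions. By Lang's theorem, every component of $\mc F_G$ or $\mc F_H$ is a single orbit of the neutral component. Hence representations of $\mc F_G / \mc G$ are the same as representations of $G$.

Likewise, a representation of $\mc F_H / \mc H^\Omega$ is a family of representations $\pi_\beta$ of the groups $H^\beta$, together with isomorphisms $\Ad(m)_* \pi_\beta \to \pi_{\beta'}$ for all $m \in \hat N$ of degree zero with $m \dot\beta m^{-1} = \dot\beta'$. These must be multiplicative in $m$, and equal to $\pi_\beta(m)$ for $m \in \mc T$. That is the definition of an $\Omega$-equivariant object in \cite[\S 2]{Sol}.

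\subsection{Geometric and rational series} \

For $w \in \hat W_{\mc L} \cap W^\circ \epsilon$, the sheaf $\mc L$ defines a character $\theta_w$ of the finite torus $\mc T^w$, and so a Deligne--Lusztig character $R_w$ of $G^\circ = \mc G^\circ(\F_q)$. The constituents of all $R_w$ form the geometric series of $G^\circ$ with parameter $\mc L$. Let $\mc E_\beta$ be the set of constituents of the $R_w$ with $w \in W_{\mc L}^\circ \beta$. It depends only on the $\Omega^\circ$-orbit of $\beta$.

The $\mc E_\beta$ are the rational series. Indeed, let $s$ be the element of the dual torus that corresponds to $\mc L$. By \cite{Ste}, $\Omega^\circ$ is the component group of the centralizer of $s$, and $\fB$ is the set of components of the transporter from $\epsilon(s)$ to $s$. So by Lang's theorem $\fB / \Omega^\circ$ labels the rational classes $s_\beta$ in the geometric class of $s$. The class attached to $(\mc T^w,\theta_w)$ is $s_\beta$ when $w \in W_{\mc L}^\circ \beta$.

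Following \cite{Sol}, $\Rep_{s_\beta}(G)$ consists of the representations whose restriction to $G^\circ$ is a sum of $G$-conjugates of members of $\mc E_\beta$. For $\Rep_{W \mc L}(G)$ we allow all $\beta \in \fB$.

The geometric series of $H^\beta$ with parameter $\mc L$ generates the category $\Rep_{\mc L}(H^\beta)$ of essentially unipotent representations. For $H^\Omega_{\mc L}(\beta,\beta)$ and for $\mc F_H / \mc H^\Omega$, the subscript $\mc L$ means that the restrictions to the groups $H^\beta$ are of this kind. A groupoid is equivalent to the disjoint union of one automorphism group for each isomorphism class, so
\begin{equation}\label{eq:groupoid}
\Rep_{\mc L}(\mc F_H / \mc H^\Omega) \cong \big( \bigoplus_{\beta \in \fB} \Rep_{\mc L}(H^\beta) \big)^\Omega \cong
\bigoplus_{\beta \in \fB / \Omega} \Rep_{\mc L} \big( H^\Omega_{\mc L}(\beta,\beta) \big) .
\end{equation}
The left hand side does not involve a choice of the lifts $\dot\beta$.

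\subsection{Hecke categories} \

From here to the end of Section \ref{sec:3}, everything applies both to $(\hat{\mc G},\mc G,\mc F_G)$ and to $(\hat{\mc H},\mc H^\Omega,\mc F_H)$. We use the notation of the first case and write $\mc F$ for $\mc F_G$. The two cases share $\mc T, \mc L, W_{\mc L}^\circ, \hat N, \hat\Omega$ and $\fB$.

Let $n$ be the order of $\mc L$ and let $\tT \to \mc T$ be the $n$-th power map of $\mc T$. Then $\mc L$ corresponds to a character of the kernel $\mc T[n]$. Put $\tB = \mc B \times_{\mc T} \tT$. For a union $c$ of components of $\hat{\mc G}$, let $\mc Y_c$ be the stack $\tB \backslash c / \tB$. Sheaves on $\mc Y_c$ decompose according to the characters of $\mc T[n]^2$.

Let $\mc D$ be the category of bounded constructible complexes on $\mc Y_{\hat{\mc G}}$ that are supported on finitely many components and have character $\mc L \boxtimes \mc L^{-1}$. It is monoidal for convolution, which we write on stalks as
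\[
(X * Y)(g) = R\Gamma_c \big( y \in \hat{\mc G} / \tB ,\; X(y) \otimes Y(y^{-1} g) \big) .
\]
Let $\mathbb K$ be the dualizing complex of the flag variety, regarded as a constant complex. It is pure of weight 0. As the flag variety is smooth and proper, every $X \in \mc D$ has a dual $X^\vee$, the pullback of $R\mc Hom(X,\mathbb K)$ under inversion. The evaluation $X^\vee * X \to \mathbf 1$ is given by restricting to $g = 1$, pairing the two factors to $\mathbb K$ and integrating over $y$.

The cell $\mc B w \mc B$ supports a simple local system with the required character if and only if $w \in \hat W_{\mc L}$, and then it supports exactly one. Let $\Delta_w$ be its extension by zero and $\IC_w$ its intermediate extension, both placed in degree 0 on the cell. For $\omega \in \hat\Omega$, let $\mc S_\omega$ be the category of finite direct sums of even shifts of the $\IC_w$ with $w \in W_{\mc L}^\circ \omega$. Its morphisms are
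\[
\Hom^\bullet (X,Y) = \bigoplus\nolimits_i \Hom (X,Y[i]) .
\]
We put $\mc S = \bigoplus_\omega \mc S_\omega$. An isomorphism in $\mc S$ may have nonzero degree. Functors and monoidal constraints will preserve degrees, unless we say otherwise.

By \eqref{eq:const}, the ring $\mc O = \End^\bullet(\mathbf 1) = H^*(B \mc T)$ is the symmetric algebra on $X^*(\mc T) \otimes \Qe$, placed in degree 2. The group $\hat\Omega$ acts on it by $\omega(\chi) = \chi \circ \Ad(\omega)^{-1}$. If $\alpha \mapsto \omega\alpha$ denotes the permutation of the roots, then
\begin{equation}\label{eq:roots}
\omega(\alpha) = q^{-\deg \omega} \, \omega\alpha \quad \text{in } \mc O .
\end{equation}
Let $\SBim$ be the category of evenly graded Soergel bimodules over $\mc O$ for the Coxeter group $W_{\mc L}^\circ$, with morphisms of all degrees.

Finitely many components, and finitely many of the above sheaves, can always be defined over a common finite field. Weights will refer to such a field. We call a graded Frobenius module pure if its part of degree $i$ has weight $i$.

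\begin{thm}[Lusztig--Yun]\label{thm:LY}
\enuma{
\item If $X,Y \in \mc D$ are pure of weight 0, then $\Hom^\bullet(X,Y)$ is pure. For $X,Y \in \mc S$ it is concentrated in even degrees.
\item There are no nonzero morphisms between different $\mc S_\omega$. We have $\mc S_\omega * \mc S_{\omega'} \subset \mc S_{\omega\omega'}$ and $\mc S_\omega^\vee = \mc S_{\omega^{-1}}$. The $\Delta_w$ with $w \in W_{\mc L}^\circ \omega$ generate the same triangulated category as $\mc S_\omega$.
\item For $\omega \in \hat\Omega$ we have $\IC_\omega = \Delta_\omega$. Up to even shifts, $\IC_w * \IC_\omega \cong \IC_{w\omega}$ and $\IC_\omega * \IC_w \cong \IC_{\omega w}$ for all $w \in \hat W_{\mc L}$. In particular $\IC_\omega$ is invertible.
\item There is a monoidal equivalence $\Psi : \SBim \to \mc S_1$ which is the identity on $\mc O$.
}
\end{thm}

On $\mc G^\circ$, and with possibly different characters on the left and on the right, these are in \cite{LuYu}: see \S 3 for (a), \S 4 for (b), Proposition 5.2 for (c) and \S\S 7--9 for (d). We have shifted the perverse sheaves of \cite{LuYu} by the length of $w$, which is additive modulo 2. Every component of $\hat{\mc G}$ contains an element that normalizes $\mc B$ and $\mc T$. Translation by that element carries the statements over from $\mc G^\circ$.

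\section{Representations and the trace of the Hecke category}
\label{sec:2}

The horizontal trace $\Tr(\mc S)$ is the following linear category. Its objects are those of the $\mc S_\beta$ with $\beta \in \fB$. The morphisms from $K$ to $K'$ are spanned by symbols $[f]$, linear in $f$, where
\[
f \in \Hom^\bullet (K * X, X * K'), \qquad X \in \mc S_\omega, \; \omega \in \Omega .
\]
The relations are $[h \circ (\id * a)] = [(a * \id) \circ h]$ for $a : X \to Y$ and $h : K * Y \to X * K'$. The composite of $[f]$ with the class of $g : K' * Y \to Y * K''$ is the class of
\begin{equation}\label{eq:comp}
K * X * Y \xrightarrow{f * \id} X * K' * Y \xrightarrow{\id * g} X * Y * K'' .
\end{equation}
The space of morphisms is a direct sum over $\omega$. For $K \in \mc S_\beta$ and $K' \in \mc S_{\beta'}$, the summand $\omega$ vanishes unless $\beta \omega = \omega \beta'$.

\subsection{The Deligne--Lusztig functor} \

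For $K \in \mc D$ supported on $\mc F$, for $\phi \in \mc F$ and for a component $c$ of $\mc G$, we put
\[
R^c K (\phi) = H^* \big( x \in c / \tB ,\; K(x^{-1} \phi x) \big), \qquad R K = \bigoplus\nolimits_c R^c K .
\]
We write $R^\circ$ when $c = \mc G^\circ$. By Lang's theorem $\mc F / \mc G^\circ$ is a finite union of classifying stacks of finite groups, and $R^c K$ is a representation of it. Left translation makes $RK$ a representation of $\mc F / \mc G$, induced from $R^\circ K$. It has infinite dimension if $\pi_0(\mc G)$ is infinite and $R^\circ K \neq 0$.

Let $X$ be supported on $\mc G$, and suppose that $X * Y$ and $Y * X$ are supported on $\mc F$. Then $R(X * Y)(\phi)$ and $R(Y * X)(\phi)$ are the compactly supported cohomology groups of
\[
X(x^{-1} y) \otimes Y(y^{-1} \phi x) \qquad \text{and} \qquad Y(y^{-1} z) \otimes X(z^{-1} \phi y) .
\]
The substitution $z = \phi x$ gives a natural isomorphism $R(X * Y) \cong R(Y * X)$. A morphism $f : K * X \to X * K'$ corresponds to $f' : K \to X * K' * X^\vee$, and we define $R[f]$ as
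\begin{equation}\label{eq:Rf}
RK \xrightarrow{R f'} R(X * K' * X^\vee) \cong R(K' * X^\vee * X) \xrightarrow{\mathrm{ev}} RK' .
\end{equation}
By naturality this respects the relations in $\Tr(\mc S)$. It respects \eqref{eq:comp}, because $(X * Y)^\vee = Y^\vee * X^\vee$ and because the substitution that moves $X * Y$ is the composite of those that move $X$ and $Y$. (This is the functoriality of traces in \cite{PoSh}.) Thus $R$ is a functor on $\Tr(\mc S)$.

\begin{thm}\label{thm:trace}
The functor $R$, from $\Tr(\mc S)$ to the category of all representations of $\mc F / \mc G$, is fully faithful.
\end{thm}
\begin{proof}
Fix $K$ and $K'$. By Frobenius reciprocity
\[
\Hom_{\mc F / \mc G}(RK,RK') = \bigoplus\nolimits_c \Hom_{\mc F / \mc G^\circ}(R^\circ K, R^c K') ,
\]
and $R[f]$ lies in the summand $c$ when $X$ is supported on $c$. We fix $c$. Let $E$ be the sum of the finitely many $\IC_w$ supported on $c$, and put $A = \End^\bullet(E)$ and $A^e = A \otimes A^{\mathrm{op}}$. The part of $\Tr(\mc S)(K,K')$ that comes from $c$ is the quotient of $\Hom^\bullet(K * E, E * K')$ by commutators with $A$. So we have to show that \eqref{eq:Rf} gives a bijection
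\begin{equation}\label{eq:goal}
A \otimes_{A^e} \Hom^\bullet (K, E * K' * E^\vee) \longrightarrow \Hom_{\mc F / \mc G^\circ}(R^\circ K, R^c K') .
\end{equation}
We give $K, K'$ and $E$ mixed structures that are pure of weight 0. Consider
\[
\mc Y_c \times \mc Y_{\mc F} \times \mc Y_{c^{-1}} \xleftarrow{\;\pi\;}
\mc Z = \tB \backslash c \overset{\tB}{\times} \mc F \overset{\tB}{\times} c^{-1} / \tB \xrightarrow{\;m\;} \mc Y_{\mc F} .
\]
The map $\pi$ is smooth and the multiplication $m$ is proper. For a mixed complex $M$ on $\mc Y_c \times \mc Y_{c^{-1}}$ we define
\[
M \star K' = m_* \pi^* (M \boxtimes K'), \quad
\mathsf F(M) = \Hom^\bullet (K, M \star K'), \quad
\mathsf h(M) = \Hom^\bullet (E \boxtimes E^\vee, M) .
\]
Then $(E \boxtimes E^\vee) \star K' = E * K' * E^\vee$, and composition gives a natural map
\[
\nu_M : \mathsf h(M) \otimes_{A^e} \mathsf F(E \boxtimes E^\vee) \longrightarrow \mathsf F(M) .
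\]
Both $\mathsf F$ and $\mathsf h$ see only the summand of $M$ on which $\mc T[n]^4$ acts as on $E \boxtimes E^\vee$. We tacitly pass to that summand. All its simple perverse constituents are, geometrically, shifts of summands of $E \boxtimes E^\vee$.\\

\emph{Step 1. If $M$ has weights $\geq 0$ and $\mathsf h(M)$ and $\mathsf F(M)$ are pure, then $\nu_M$ is bijective.}

We use the theory of weights from \cite[\S 5]{BBD}, which holds on these stacks by \cite{Sun}. Let $M$ be any complex of weights $\geq 0$. Then $\mathsf h^i(M)$ and $\mathsf F^i(M)$ have weights $\geq i$. Let $\mathsf h_0(M)$ and $\mathsf F_0(M)$ be the sums over $i$ of their parts of weight exactly $i$. By Theorem \ref{thm:LY}.a, $A$ and $\mathsf F(E \boxtimes E^\vee)$ are pure. Hence $\nu_M$ has a direct summand
\[
\nu_M^0 : \mathsf h_0(M) \otimes_{A^e} \mathsf F(E \boxtimes E^\vee) \longrightarrow \mathsf F_0(M) ,
\]
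and it suffices to prove that $\nu_M^0$ is always bijective. If $M$ is pure, it is geometrically a sum of shifts of summands of $E \boxtimes E^\vee$, and then $\nu_M$ is clearly bijective.

In general $M$ is an iterated extension of pure complexes of weights $\geq 0$. If $P_0$ is pure of weight 0 and $P_1$ has weights $\geq 1$, then $\Hom^0(P_0,P_1)$ and $\Hom^1(P_0,P_1)$ have positive weights, so every morphism $P_0 \to P_1[1]$ over the finite field is zero. Therefore the pieces of weight 0 can be moved to the bottom of the iterated extension. This gives a triangle
\[
M' \to P_0 \to M \to M'[1]
\]
with $P_0$ pure of weight 0 and $M'$ of weights $\geq 0$. As $\mathsf h^{i+1}(M')$ has no weight $i$, the sequence
\[
\mathsf h_0(M') \to \mathsf h_0(P_0) \to \mathsf h_0(M) \to 0
\]
is exact. The same holds for $\mathsf F_0$. Since $\nu^0_{P_0}$ is bijective, $\nu^0_M$ is surjective. This applies also to $M'$, so by the five lemma $\nu^0_M$ is injective.\\

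\emph{Step 2. The diagonal.}

Let $\iota : \mc Y_c \to \mc Y_c \times \mc Y_{c^{-1}}$ be the map $g \mapsto (g,g^{-1})$, and put $Q = \iota_* \mathbb K$. This complex has weights $\geq 0$. By adjunction
\[
\mathsf h(Q) = \Hom^\bullet \big( E \otimes R\mc Hom(E,\mathbb K), \mathbb K \big) = A ,
\]
which is pure. To compute $\mathsf F(Q)$ we use the maps
\[
\mc Y_{\mc F} \xleftarrow{\;u\;} \mc F / \tB \xrightarrow{\;v\;} \mc F / \mc G^\circ ,
\]
where both quotients are for conjugation. The map $v$ is smooth and proper, $v^! = v^* \otimes \mathbb K$, and $R^\circ = v_! u^*$ if we regard $R^\circ K$ as a complex.

The base change of $\iota \times \id$ along $\pi$ is the stack $(c \times \mc F) / \tB^2$, with action $(b_1,b_2)(g,\psi) = (b_1 g b_2^{-1}, b_2 \psi b_2^{-1})$. It maps to $\mc Y_{\mc F}$ by $u \circ t$, where $t(g,\psi) = g \psi g^{-1} \in \mc F / \tB$. In turn, $t$ is the base change along $v$ of the proper map
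\[
(c \times \mc F) / (\mc G^\circ \times \tB) \to \mc F / \mc G^\circ ,
\]
whose fibres are $c / \tB$ and which defines $R^c$. The K\"unneth formula and base change now give $Q \star K' = u_* v^! R^c K'$. By adjunction
\[
\mathsf F(Q) = \Hom^\bullet (v_! u^* K, R^c K') = \Hom_{\mc F / \mc G^\circ}(R^\circ K, R^c K') .
\]
The last equality holds because representations of $\mc F / \mc G^\circ$ are semisimple.

The Lang map $x \mapsto x^{-1} \phi x$ is \'etale and $c / \tB$ is proper, so $R^\circ K$ and $R^c K'$ are pure. Hence $\mathsf F(Q)$ is pure. By Step 1, $\nu_Q$ is a bijection between the two sides of \eqref{eq:goal}.\\

\emph{Step 3. The map $\nu_Q$ is \eqref{eq:goal}.}

The element $\id_E \in \mathsf h(Q)$ gives a morphism $E * K' * E^\vee \to u_* v^! R^c K'$. Let $\gamma : R^\circ (E * K' * E^\vee) \to R^c K'$ be its adjoint. Then $\nu_Q (\id_E \otimes f') = \gamma \circ R^\circ f'$. At $\phi$, the source of $\gamma$ is the cohomology of
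\[
E(x^{-1} y) \otimes K'(y^{-1} y') \otimes E^\vee (y'^{-1} \phi x), \qquad
(x,y,y') \in \mc G^\circ / \tB \times c / \tB \times \phi c / \tB .
\]
The map $\gamma$ is composed of three operations. The unit $\id \to \iota_* \iota^*$ restricts to $y' = \phi y$. Then $\id_E$ pairs $E(x^{-1} y) \otimes E^\vee(y^{-1} x)$ to $\mathbb K$. Finally the counit $v_! v^! \to \id$ integrates over $x$.

After the substitution $z = \phi x$, these are the three operations that define $\mathrm{ev} : E^\vee * E \to \mathbf 1$. (Normalizing the integral with a different model of the flag variety would only multiply it by a nonzero constant.) So $\gamma$ is the composite of the last two arrows in \eqref{eq:Rf}.
\end{proof}

\subsection{Series as module categories} \

\begin{lem}\label{lem:series}
Let $K$ run through $\mc S_\beta$. For $\hat{\mc G}$, the irreducible constituents of the $R^\circ K(\epsilon)$ are precisely the members of $\mc E_\beta$. For $\hat{\mc H}$, those of the $R^\circ K(\dot\beta)$ are precisely the irreducible objects of $\Rep_{\mc L}(H^\beta)$.
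\end{lem}
\begin{proof}
By definition, $R^\circ \Delta_w (\epsilon)$ is the compactly supported cohomology of the Deligne--Lusztig variety of $w$, with coefficients in the local system of $\theta_w$. Its Euler characteristic is $R_w$. (With the opposite convention for $\theta_w$, replace $\mc L$ by $\mc L^{-1}$ in the definition of $\mc D$.) All constituents of the individual cohomology groups lie in the geometric series of $\mc L$, by \cite[Theorem 6.2 and Corollary 7.7]{DeLu}.

In view of Theorem \ref{thm:LY}.b, the set $\mc E'_\beta$ of constituents in the statement contains $\mc E_\beta$ and is contained in the geometric series. The same argument for $\hat{\mc H}$ proves the second claim, since $W_{\mc L}^\circ$ is the whole Weyl group of $\mc H$.

Theorem \ref{thm:trace} for $\mc G^\circ$ shows that $\mc E'_\beta$ and $\mc E'_{\beta'}$ are disjoint unless $\beta$ and $\beta'$ are $\Omega^\circ$-conjugate. As the $\mc E_\beta$ cover the geometric series, $\mc E'_\beta = \mc E_\beta$.
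\end{proof}

For a linear category $\mc X$, let $\mathrm{mod}\, \mc X$ be the category of contravariant linear functors from $\mc X$ to finite dimensional vector spaces.

\begin{cor}\label{cor:mod}
The functor $V \mapsto \Hom (R(-),V)$ gives equivalences
\[
\Rep_{W \mc L}(G) \cong \mathrm{mod}\, \Tr(\mc S_G) \quad \text{and} \quad
\Rep_{\mc L}(\mc F_H / \mc H^\Omega) \cong \mathrm{mod}\, \Tr(\mc S_H) ,
\]
where $\mc S_G$ and $\mc S_H$ are the categories $\mc S$ for $\hat{\mc G}$ and $\hat{\mc H}$. The modules supported on the $\Omega$-orbit of $\beta$ correspond to $\Rep_{s_\beta}(G)$ and to $\Rep_{\mc L}(H^\Omega_{\mc L}(\beta,\beta))$, respectively.
\end{cor}
\begin{proof}
We first admit representations of infinite dimension, with the same conditions on their restrictions to $\mc F / \mc G^\circ$. We have
\[
\Hom (RK,V) = \Hom_{\mc F / \mc G^\circ}(R^\circ K, V) .
\]
This functor of $V$ is exact and commutes with direct sums. By Lemma \ref{lem:series}, $RK$ belongs to the category under consideration, and every nonzero $V$ in it has $\Hom(RK,V) \neq 0$ for some $K$. So the $RK$ are compact projective generators. By Theorem \ref{thm:trace} and Morita theory \cite[Theorem 3.1]{Mit}, the category is equivalent to that of all contravariant linear functors from $\Tr(\mc S)$ to vector spaces.

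The groupoid $\mc F / \mc G^\circ$ has finitely many irreducible representations, and $\mc G$-conjugate ones have the same multiplicity in $V$. Hence $V$ has finite dimension if and only if all $\Hom(RK,V)$ do.

Finally, $\Tr(\mc S)$ has no nonzero morphisms between different $\Omega$-orbits in $\fB$. Since $R(\IC_\omega * K * \IC_\omega^\vee) \cong RK$ for $\omega \in \Omega$, the summand for the orbit of $\beta$ is generated by the $RK$ with $K \in \mc S_\beta$. Lemma \ref{lem:series} identifies it as claimed.
\end{proof}

\section{Comparison of the Hecke categories}
\label{sec:3}

\subsection{The neutral block} \

The next lemma varies on the construction of the Soergel functor in \cite[\S 7]{LuYu}. It will supply all the equivariance that we need.

\begin{lem}\label{lem:rigid}
Let $\Upsilon$ be a monoidal autoequivalence of $\SBim$ which is the identity on $\mc O = \End^\bullet(\mathbf 1)$. There is a unique monoidal isomorphism $\id \to \Upsilon$ of degree 0.
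\end{lem}
\begin{proof}
Put $\Theta = \mc O \otimes_{\mc O^{W_{\mc L}^\circ}} \mc O$. Every Soergel bimodule $M$ is a $\Theta$-module, so $M = \Hom^\bullet(\Theta,M)$. By \cite{Soe}, the indecomposable Soergel bimodules are indexed, up to shifts, by $w \in W_{\mc L}^\circ$. The one for $w$ is supported on the graphs of the elements $\leq w$, and the one for the longest element is $\Theta$. So, up to shifts, $\Theta$ is the only indecomposable one which is a faithful $\Theta$-module.

The functor $\Upsilon$ is $\mc O \otimes \mc O$-linear on morphisms, hence $\Upsilon \Theta$ is a shift of $\Theta$. The shift is zero because $\Hom^\bullet(\Upsilon \Theta, \mc O) \cong \Hom^\bullet(\Theta,\mc O)$. There is a unique isomorphism $\Theta \cong \Upsilon \Theta$ compatible with the multiplication map $\Theta \to \mc O$ and with $\mc O \cong \Upsilon \mc O$. It gives natural isomorphisms
\[
\eta_M : M = \Hom^\bullet(\Theta,M) \to \Hom^\bullet(\Upsilon \Theta, \Upsilon M) \cong \Hom^\bullet(\Theta, \Upsilon M) = \Upsilon M ,
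\]
and $\eta_{\mc O}$ is the unit constraint of $\Upsilon$.

We check that $\eta_{M \otimes M'}$ agrees with $\eta_M \otimes \eta_{M'}$. Every homogeneous element of a Soergel bimodule is the image of $1 \in \Theta$ under a morphism. By naturality it suffices to test on $1 \otimes 1 \in \Theta \otimes_{\mc O} \Theta$. In degree 0 the map $\Theta \otimes_{\mc O} \Theta \to \mc O$ is injective, and so is its image under $\Upsilon$. This reduces us to $M = M' = \mc O$, where the claim is clear.

A monoidal automorphism of $\id$ is the identity on $\mc O$. Hence it fixes $1 \in \Theta$, and hence it fixes every element of every $M$.
\end{proof}

In particular the equivalence $\Psi$ of Theorem \ref{thm:LY}.d is unique up to a unique monoidal isomorphism.

\subsection{Minimal sheaves} \

Let $\mc C_\omega$ be the category of rank one local systems on the component $\omega$ of $\tT \backslash \hat N / \tT$ with character $\mc L \boxtimes \mc L^{-1}$, and with morphisms of degree 0. All its objects are isomorphic and their endomorphisms are scalars. Convolution makes the union $\mc C$ of the $\mc C_\omega$ a monoidal category, which is the same for $\hat{\mc G}$ and for $\hat{\mc H}$.

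Let $i^*$ denote restriction to $\tT \backslash \hat N / \tT$. For a single cell $\mc B \omega \mc B$ it is fully faithful, as it only forgets equivariance under a connected unipotent group. So every $\delta \in \mc C_\omega$ determines an object $\xi(\delta) \cong \IC_\omega = \Delta_\omega$ with $i^* \xi(\delta) = \delta$. The stabilizer of a lift $m$ of $\omega$ contains the torus $\{ (t, m^{-1} t m) \}$, so
\begin{equation}\label{eq:leftright}
\id_{\xi(\delta)} * r = \omega(r) * \id_{\xi(\delta)} \qquad \text{for } r \in \mc O .
\end{equation}
We regard Hom-spaces as $\mc O$-modules through the left action.

Put $\Sigma = \Phi \setminus \Phi_{\mc L}$, $P = \Sigma \cap \Phi^+$ and $l(\omega) = |P \setminus \omega P|$. With the sign $\kappa$ from \eqref{eq:kappa} we define
\[
\kappa (\omega_1,\omega_2,\omega_3) = \kappa (P, \omega_1 P, \omega_1 \omega_2 P, \omega_1 \omega_2 \omega_3 P) \in \{\pm 1\} .
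\]
For $\hat{\mc H}$ the set $\Sigma$ is empty, and $\kappa = 1$.

\begin{prop}\label{prop:mu}
There are canonical natural isomorphisms
\[
\mu : \xi(\delta) * \xi(\delta') \to \xi(\delta * \delta') \qquad (\delta \in \mc C_\omega, \; \delta' \in \mc C_{\omega'}) ,
\]
homogeneous of even degree. On triple products, $\mu (\mu * \id) = \kappa (\omega_1,\omega_2,\omega_3) \, \mu (\id * \mu)$.
\end{prop}
\begin{proof}
Restricting the cohomology that defines convolution to the locus where both factors lie in $\hat N$, we get maps $i^*(X * Y) \to i^* X * i^* Y$. They are associative, because for three factors both composites are the restriction to the locus where all three lie in $\hat N$. By Theorem \ref{thm:LY}.c, $\xi(\delta) * \xi(\delta')$ is isomorphic to an even shift of $\Delta_{\omega\omega'}$. So these maps come from unique morphisms
\[
\rho : \xi(\delta) * \xi(\delta') \to \xi(\delta * \delta'), \qquad \text{and} \qquad \rho (\rho * \id) = \rho (\id * \rho) .
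\]

We compute $\rho$ on the stalk at $m m'$, where $m, m' \in \hat N$ lift $\omega, \omega'$. The points $y \mc B$ that contribute are those in the intersection of the orbits of $m \mc B$ under $\mc U$ and under ${}^{m m'} \mc U$. Both orbits lie in the open cell ${}^m \mc U^- \cdot m \mc B \cong {}^m \mc U^-$. So the intersection is the affine space
\[
\mc U \cap {}^{m m'} \mc U \cap {}^m \mc U^- ,
\]
on which $\mc T$ acts with weights $(P \cap \omega \omega' P) \setminus \omega P$. For $y = u m$ with $u$ in this group we have $y \in \mc U m$ and $y^{-1} m m' \in m' \mc U$, so the coefficient sheaf is constant.

Thus $\rho$ is the restriction from the equivariant cohomology with compact supports of this affine space to that of its origin. This map sends a generator to the Euler class. It follows that $\rho = e(\omega,\omega') \, \mu$ for a unique isomorphism $\mu$, where
\[
e(\omega,\omega') = q^{-\deg(\omega) l(\omega')/2} \, \Pi (P, \omega P, \omega \omega' P), \qquad
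\Pi (x,y,z) = \prod\nolimits_{\alpha \in (x \cap z) \setminus y} \alpha .
\]

By \eqref{eq:leftright} and the associativity of $\rho$, the ratio of $\mu (\mu * \id)$ to $\mu (\id * \mu)$ is
\[
\frac{\omega_1 \big( e(\omega_2,\omega_3) \big) \, e(\omega_1, \omega_2 \omega_3)}{e(\omega_1,\omega_2) \, e(\omega_1 \omega_2, \omega_3)} .
\]
The product $e(\omega_2,\omega_3)$ contains $k = \big( l(\omega_2) + l(\omega_3) - l(\omega_2 \omega_3) \big) / 2$ roots. By \eqref{eq:roots}, applying $\omega_1$ to it produces $q^{-k \deg \omega_1}$. The four explicit powers of $q$ combine to $q^{k \deg \omega_1}$, so all powers of $q$ cancel. With $x_j = \omega_1 \cdots \omega_j P$, there remains
\[
\frac{\Pi (x_1,x_2,x_3) \, \Pi (x_0,x_1,x_3)}{\Pi (x_0,x_1,x_2) \, \Pi (x_0,x_2,x_3)} .
\]
Consider a pair $\pm\alpha$, and count the steps $x_j \to x_{j+1}$ at which it changes sign. If there is at most one, the pair does not occur. If there are two, the same root occurs once in the numerator and once in the denominator. If there are three, the pair contributes $-\alpha / \alpha = -1$. So the ratio is $\kappa (x_0,x_1,x_2,x_3)$.
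\end{proof}

The group $\hat\Omega$ acts on $\mc O$ and permutes the simple reflections of $W_{\mc L}^\circ$. Hence it acts on $\SBim$ by monoidal functors $M \mapsto {}^\omega M$. Let $\mc A_\omega$ be the category of pairs $(M,\delta)$ with $M \in \SBim$ and $\delta \in \mc C_\omega$, with morphisms $\Hom^\bullet(M,M') \otimes \Hom(\delta,\delta')$. Then $\mc A = \bigoplus_\omega \mc A_\omega$ is monoidal for
\[
(M,\delta) * (M',\delta') = (M \otimes_{\mc O} {}^\omega M', \delta * \delta') .
\]
This category is the same for $\hat{\mc G}$ and for $\hat{\mc H}$.

\begin{thm}\label{thm:Xi}
The functor $\Xi (M,\delta) = \Psi M * \xi(\delta)$ is an equivalence $\mc A_\omega \to \mc S_\omega$ for every $\omega \in \hat\Omega$. There are canonical natural isomorphisms $\Xi X * \Xi Y \to \Xi (X * Y)$, of even degree. On $\mc A_{\omega_1} \times \mc A_{\omega_2} \times \mc A_{\omega_3}$ they are associative up to the factor $\kappa (\omega_1,\omega_2,\omega_3)$.
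\end{thm}
\begin{proof}
The first claim follows from parts (c) and (d) of Theorem \ref{thm:LY}. For $\delta \in \mc C_\omega$, consider the monoidal equivalences
\[
M \mapsto \xi(\delta) * \Psi M * \xi(\delta)^\vee \qquad \text{and} \qquad M \mapsto \Psi ({}^\omega M)
\]
from $\SBim$ to $\mc S_1$. By \eqref{eq:leftright} they agree on $\mc O$. By Lemma \ref{lem:rigid} there is a unique family of natural isomorphisms of degree 0
\[
b_\delta : \xi(\delta) * \Psi M \to \Psi ({}^\omega M) * \xi(\delta)
\]
compatible with tensor products in $M$. By uniqueness $b_\delta$ is natural in $\delta$. Also by uniqueness, $\mu$ carries the composite of $b_{\delta'}$ and $b_\delta$ to $b_{\delta * \delta'}$. We define the required isomorphisms as
\[
\Psi M * \xi(\delta) * \Psi M' * \xi(\delta') \xrightarrow{b_\delta} \Psi (M \otimes {}^\omega M') * \xi(\delta) * \xi(\delta')
\xrightarrow{\mu} \Psi (M \otimes {}^\omega M') * \xi(\delta * \delta') .
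\]
For three factors, the above properties of $b$ allow us to move all the $\xi$'s to the right first. The two ways of bracketing then differ only in that one ends with $\mu (\mu * \id)$ and the other with $\mu (\id * \mu)$. Apply Proposition \ref{prop:mu}.
\end{proof}

\section{The endoscopic equivalences}
\label{sec:4}

We write $\Xi_G, R_G$ and $\Xi_H, R_H$ for the functors attached to $\hat{\mc G}$ and to $\hat{\mc H}$. From now on $\Sigma$ and $P$ refer to $\hat{\mc G}$. The category $\Tr(\mc A)$ is defined in the same way as $\Tr(\mc S)$.

For $\beta \in \fB$, the triple $(\Sigma,\beta,P)$ is an object of the groupoid $\mathbf O$ from Appendix \ref{sec:A}. An element $\omega \in \Omega$ with $\beta \omega = \omega \beta'$ gives the morphism $\omega^{-1} : (\Sigma,\beta,P) \to (\Sigma,\beta',P)$. So Lemma \ref{lem:A} provides lines $\Lambda_\beta$ and isomorphisms $\Lambda_\omega : \Lambda_\beta \to \Lambda_{\beta'}$. If also $\beta' \omega' = \omega' \beta''$, they satisfy
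\begin{equation}\label{eq:Lambda}
\Lambda_{\omega'} \Lambda_\omega = \tau_\beta (P, \omega P, \omega \omega' P) \, \Lambda_{\omega \omega'} .
\end{equation}

\begin{thm}\label{thm:geom}
There is an equivalence $J : \Rep_{W \mc L}(G) \to \Rep_{\mc L}(\mc F_H / \mc H^\Omega)$ with isomorphisms
\begin{equation}\label{eq:J}
\Hom \big( R_H \Xi_H K, J V \big) \cong \Hom_G \big( \Lambda_\beta \otimes R_G \Xi_G K, V \big) \qquad (K \in \mc A_\beta, \; \beta \in \fB),
\end{equation}
natural in $V$ and in $K \in \Tr(\mc A)$. These determine $J$ up to a unique isomorphism. Together with \eqref{eq:groupoid}, $J$ gives the canonical equivalences of Theorem \ref{thm:A}.
\end{thm}
\begin{proof}
By Theorem \ref{thm:Xi}, $\Xi_H$ induces an equivalence $\Tr(\mc A) \to \Tr(\mc S_H)$. In the same way $\Xi_G$ induces bijections on the spaces of morphisms, but it respects composition only up to a sign. Let $[f]$ and $[g]$ be composable morphisms in the summands $\omega$ and $\omega'$, between objects of $\mc A_\beta, \mc A_{\beta'}, \mc A_{\beta''}$. Written with brackets, \eqref{eq:comp} uses three associativity constraints. Therefore
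\[
\Xi_G [g] \circ \Xi_G [f] = \kappa (\beta,\omega,\omega') \, \kappa (\omega,\beta',\omega') \, \kappa (\omega,\omega',\beta'') \; \Xi_G \big( [g] \circ [f] \big) .
\]
Since $\omega \beta' = \beta \omega$ and $\omega \omega' \beta'' = \beta \omega \omega'$, the sign is $\tau_\beta (P, \omega P, \omega \omega' P)$ as defined in \eqref{eq:tau}. It cancels against the sign in \eqref{eq:Lambda}. Hence
\[
K \mapsto \Lambda_\beta \otimes \Xi_G K, \qquad [f] \mapsto \Lambda_\omega \otimes \Xi_G [f]
\]
is an equivalence $\Tr(\mc A) \to \Tr(\mc S_G)$. By Corollary \ref{cor:mod}, the two sides of \eqref{eq:J} identify the target and the source of $J$ with $\mathrm{mod}\, \Tr(\mc A)$. This gives the existence and the uniqueness of $J$.

The only choices that we made are the equivalences $\Psi$ for $\hat{\mc G}$ and $\hat{\mc H}$. By Lemma \ref{lem:rigid} any two choices are related by a unique monoidal isomorphism. In particular $J$ involves no Whittaker datum, no lifts of Weyl group elements and no representatives for $\fB / \Omega$. By transport of structure it is compatible with every isomorphism of the data $(\hat{\mc G}, \mc F_G, \mc B, \mc T, \mc L)$.
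\end{proof}

\begin{thm}\label{thm:rat}
For every $\beta \in \fB$, the functor $J$ restricts to the canonical equivalences
\[
\Rep_{s_\beta}(G) \cong \Rep_{\mc L}(H^\beta)^{\Omega_\beta} \cong \Rep_{\mc L} \big( H^\Omega_{\mc L}(\beta,\beta) \big) .
\]
\end{thm}
\begin{proof}
By Corollary \ref{cor:mod}, the two outer categories both correspond to the $\Tr(\mc A)$-modules supported on the $\Omega$-orbit of $\beta$. As in \eqref{eq:groupoid}, the middle category is the last one written in terms of equivariant objects.
\end{proof}

The next example shows that the scalars in \eqref{eq:const} are not an artefact of the proof.

\begin{ex}\label{ex:SL2}
Let $G = SL_2(\F_p)$ with $p$ an odd prime, let $\mc L$ have order 2, and put $\eta = (-1)^{(p-1)/2}$. Then $\mc H = \mc T$ and $\Omega = \{1,s\}$. We have $\kappa(s,s,s) = -1$, so $\kappa$ is nontrivial in $H^3(\Omega,\Qe^\times)$.

The set $\fB$ has two elements, and the groups $H^\Omega_{\mc L}(\beta,\beta)$ are the normalizers of the split and of the nonsplit torus. Each of the two rational series consists of two characters of $G$, with field of values $\Q(\sqrt{\eta p})$. They have to be matched with the two extensions of the quadratic character of the torus to its normalizer. These extensions have field $\Q(\sqrt{\eta})$ in the split case and $\Q(\sqrt{-\eta})$ in the nonsplit case. So an automorphism of $\Qe$ respects a matching if and only if it fixes both $\sqrt p$ and $\sqrt{-p}$. In \eqref{eq:const} these are provided by $q^{1/2}$ and $\zeta_1$.
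\end{ex}

\begin{rem}\label{rem:const}
A square root of $q$ is fixed throughout \cite{LuYu}. In \cite[\S 1.2]{Sol} one fixes an embedding $\overline{\F}_q^\times \to \Qe^\times$ and an identification of $\overline{\F}_q^\times$ with a subgroup of $\Q / \Z$. These trivialize $\Qe(1)$. For odd $q$ they also single out a primitive $2^a$-th root of unity for every $a$, and thus the $\zeta_d$.

For even $q$ the choice of the $\zeta_d$ does not affect the isomorphism class of $J$. Indeed, $\mc L$ then has odd order, so no element of $\Omega$ sends a root in $\Sigma$ to its negative. Hence an element of $\Omega_\beta$ that stabilizes an orbit of the second type in the proof of Lemma \ref{lem:A} acts on it with odd order. Changing $\zeta_d$ only changes the projective character there by a character of 2-power order.
\end{rem}

\appendix

\section{A cocycle on orientations}
\label{sec:A}

Let $\Sigma$ be a finite set with an involution $\alpha \mapsto -\alpha$ without fixed points. An orientation of $\Sigma$ is a subset $x$ with $\Sigma = x \sqcup -x$. For four orientations we put
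\begin{equation}\label{eq:kappa}
\kappa (x_0,x_1,x_2,x_3) = (-1)^{| (x_0 \cap x_2) \setminus (x_1 \cup x_3) |} .
\end{equation}
The exponent counts the pairs $\pm\alpha$ that change sign at all three steps. Modulo 2 it is a sum of cup cubes of 1-cocycles, one for each pair. So $\kappa$ is a 3-cocycle, as in \cite{Yun}. It equals 1 when two consecutive arguments coincide.

For a permutation $\phi$ of $\Sigma$ that commutes with the involution, we define
\begin{equation}\label{eq:tau}
\tau_\phi (x,y,z) = \kappa (x,\phi x,\phi y,\phi z) \, \kappa (x,y,\phi y,\phi z) \, \kappa (x,y,z,\phi z) .
\end{equation}
This is the usual prism operator applied to $\kappa$. Its coboundary is $\phi^* \kappa / \kappa = 1$, so $\tau_\phi$ is a 2-cocycle. It equals 1 when $x = y$ or $y = z$.

Let $\mathbf O$ be the groupoid of triples $(\Sigma,\phi,x)$. Its morphisms are the bijections that respect the involutions and the permutations $\phi$; they need not respect the orientations. For
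\[
(\Sigma,\phi,x) \xrightarrow{\;a\;} (\Sigma',\phi',x') \xrightarrow{\;b\;} (\Sigma'',\phi'',x'')
\]
we put $\tau(b,a) = \tau_\phi \big( x, a^{-1} x', (ba)^{-1} x'' \big)$. We obtain a linear category $\Qe^\tau \mathbf O$, with a basis element $[a]$ for every morphism $a$ and with $[b][a] = \tau(b,a) [ba]$.

\begin{lem}\label{lem:A}
The numbers $\zeta_d$ determine a linear functor $\Lambda$ from $\Qe^\tau \mathbf O$ to one-dimensional vector spaces.
\end{lem}
\begin{proof}
The cocycle $\tau$ is a product over the orbits of $\langle \phi,-1 \rangle$ in $\Sigma$. So it suffices to define $\Lambda$ when there is one orbit, and to take the tensor product over the orbits in general.

On an isomorphism class in $\mathbf O$ it suffices to give a character $\chi$ of the algebra $\End(o)$ for one object $o$, and to put $\Lambda = \Hom(o,-) \otimes_{\End(o)} \chi$. When there is one orbit, the abelian group $\langle \phi,-1 \rangle$ is transitive on $\Sigma$, so it is the whole automorphism group of $o$. For each $d \geq 1$ there are two isomorphism classes with $|\Sigma| = 2d$.

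The first has $\Sigma = \Z / d \times \{\pm\}$, with $\phi$ adding 1. We take the orientation $x = \Z / d \times \{+\}$. Its images under automorphisms are $\pm x$, and $\phi$ fixes both. So $\tau = 1$ on the automorphism group, and we take the trivial character.

The second has $\Sigma = \Z / 2d$, with $\phi$ adding 1 and the involution adding $d$. We take the orientation $x_0 = \{1,\ldots,d\}$ and write $x_j = \phi^j x_0$. The automorphism group is cyclic of order $2d$, generated by $a = \phi^{-1}$. In $\tau_\phi (x_0,x_j,x_{j+1})$ the last two factors of \eqref{eq:tau} are equal, so
\[
\tau_\phi (x_0,x_j,x_{j+1}) = \kappa (x_0,x_1,x_{j+1},x_{j+2}) .
\]
Here $x_0 \setminus x_1 = \{1\}$ and $x_{j+1} \setminus x_{j+2} = \{j+2\}$, so this equals $-1$ precisely when $j \equiv -1$ modulo $2d$. Hence $\End(o) = \Qe [T] / (T^{2d} + 1)$ with $T = [a]$, and we take $\chi(T) = \zeta_d$.
\end{proof}

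\end{document}
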